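\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}

\newcommand{\sV}{\mathsf{V}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Statistical mechanics of a biased organic mixed conductor: phase fronts and hysteresis in a lattice-gas transistor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Organic mixed conductors (OMCs) can retain their doping state, and this memory has recently been traced to a vapor--liquid transition in a lattice gas of carriers. In that theory, each point of a transistor channel switches on its own. A drain bias, however, lets both phases be present at once, separated by a boundary that can move. In this work, we couple the lattice gas, including its interfacial energy, to current continuity, and we analyze channels that are long compared with the interface. We prove that a gate sweep creates at most one front, that a stationary front lies at the coexistence potential, and that the channel switches between three states at thresholds set by the contacts alone. The slow-sweep transfer curves follow in closed form and differ qualitatively from the earlier prediction. The two switching voltages are separated by $2V_s-|V_D|$ instead of $2V_s$, where $V_s$ is the spinodal voltage. The loop area saturates at $|V_D|=V_s$, and the loop splits in two at $|V_D|=2V_s$. If the conductivity is proportional to the density, the three states are linearly stable at every bias, and the current is exactly a pressure difference between the contacts. For a general increasing conductivity, they are stable if it varies within the phases by a factor of at most $e^{2\pi}\approx535$. This constant is sharp: beyond it, an oscillatory instability can occur.
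\end{abstract}

\maketitle

\section{Introduction}

Organic mixed conductors (OMCs) carry both ions and electronic charges, so that an electrolyte can dope them reversibly throughout their volume \cite{paulsen}. The organic electrochemical transistor (OECT) converts this doping into a drain current \cite{rivnay}. In some materials the current depends on the history of the gate voltage, which makes them candidates for neuromorphic memory \cite{gkoupidenis}.

Part of this history dependence is kinetic. It is described by relaxation and transmission-line extensions \cite{bisquert,switching} of the Bernards--Malliaras model \cite{bernards}, and it vanishes for slow sweeps. Another part persists. Bongartz et al.\ observed two current levels at one gate voltage for hours \cite{bistable}, and explained them by adding an interaction enthalpy to the thermodynamic model of Cucchi et al.\ \cite{cucchi}. Wu et al.\ found mesoscale domains in a doped OMC \cite{wu}.

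Bongartz has since given these observations a common basis, a lattice gas of mutually attracting carriers with a first-order transition \cite{source}. The transfer curves of Ref.~\cite{source} are obtained by letting the density relax separately at each value of the channel potential, so that each slice of the channel stays metastable up to its own spinodal. Spatial coexistence, which requires a gradient energy coupled to transport, is left there as an open problem. It matters as soon as a drain voltage is applied. Once one end of the channel has switched, the remainder is in contact with the stable phase and has no nucleation barrier to protect it.

Some ingredients of a solution are known. In a bistable equation with a \emph{prescribed} inhomogeneity, stable interfaces sit where the two wells are equally deep \cite{amp,fife}. The same Maxwell rule has been obtained for current-carrying states by De Masi, Presutti, and Tsagkarogiannis \cite{demasi}, and by Sasa and Nakagawa for a closed ring with a density-dependent conductivity \cite{sasa}. A continuum theory of two-phase OMCs has been formulated by Wang and Zhao \cite{wang}. To our knowledge, none of these works determines which state a gate sweep selects, whether that state is stable, or what transfer curve results. The obstacle is that the potential in a transistor is not prescribed. It depends on the density everywhere in the channel, and this feedback is neither small nor derived from a free energy.

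Here, we answer these three questions for the mean-field lattice gas. We first set up the spatially resolved model and classify its steady states. We then derive the switching rules from the nonlinear dynamics and examine stability. Finally, we assemble the transfer curves and compare them with Ref.~\cite{source}. Proofs are given in the appendices.

\section{Main}

\subsection{The biased channel}

We use the mean-field lattice gas of Ref.~\cite{source}, with occupation $\rho$, attraction $J$, and $k_\mathrm{B}=1$. Let $h=\mu_\mathrm{eff}+J$ be the chemical potential measured from coexistence. The grand potential density is $\phi_h(\rho)=F(\rho)-h\rho$, with
\begin{equation}
F(\rho)=J\rho(1-\rho)+T[\rho\ln\rho+(1-\rho)\ln(1-\rho)].
\end{equation}
Throughout, $T<T_c=J/2$. The spinodal densities are $\rho_s=(1-s)/2$ and $1-\rho_s$, where $s=\sqrt{1-T/T_c}$. They are reached at $h=\pm h_s$, with
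\begin{equation}
h_s=Js-2T\,\mathrm{artanh}\,s .
\label{eq:hs}
\end{equation}
The equation $F'(\rho)=h$ has a vapor branch $\rho_v(h)\le\rho_s$ for $h\le h_s$ and a liquid branch $\rho_l(h)=1-\rho_v(-h)$ for $h\ge-h_s$. On either branch, the pressure $p=-\phi_h$ obeys
\begin{equation}
p=-J\rho^2-T\ln(1-\rho),\qquad \dd p/\dd h=\rho .
\label{eq:p}
\end{equation}
The two pressures $p_v(h)$ and $p_l(h)$ are therefore equal only at $h=0$.

In the device, $h=\mu_\mathrm{reservoir}+J-\gamma q(V_G-V_\mathrm{ch})$, where $q>0$ is the carrier charge, $\gamma$ the gate coupling, and $V_\mathrm{ch}$ the channel potential. We measure $x$ in units of the channel length $L$ and put $x=0$ at the contact with the lower $h$. The contact values are $h_\pm=\bar h\pm\Delta/2$, with
\begin{equation}
\begin{split}
\Delta&=\gamma q|V_D|>0,\\
\bar h&=\mu_\mathrm{reservoir}+J-\gamma q(V_G-V_D/2).
\end{split}
\end{equation}
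A gate sweep changes $\bar h$ at fixed $\Delta$.

We now add the gradient energy $\frac{\kappa}{2}|\nabla\rho|^2$ \cite{cahn} and set $\eps^2=\kappa/L^2$. The interface then occupies a fraction of order $\eps/\sqrt J$ of the channel. With time measured in units of the relaxation constant $\tau$ of Ref.~\cite{source}, the model reads
\begin{align}
\partial_t\rho&=\eps^2\partial_x^2\rho-F'(\rho)+h,\label{eq:ac}\\
\sigma(\rho)\,\partial_xh&=j(t).\label{eq:cont}
\end{align}
At $x=0,1$ we impose $h=h_\mp$ and $\partial_x\rho=0$, so the contacts favor neither phase. As in Ref.~\cite{source}, electronic transport is fast compared with doping, which makes the current uniform along the channel. If $V_\mathrm{ch}$ is read as the quasi-Fermi potential, Eq.~\eqref{eq:cont} includes both drift and diffusion.

The conductivity $\sigma$, in units of $q\mu_\mathrm{tr}n_\mathrm{max}$, may be any smooth, positive, nondecreasing function on $(0,1)$. Reference~\cite{source} takes $\sigma=\rho$. The drain current is $|I_D|=G_0\,j/(\gamma q)$, where $G_0$ is the conductance of the channel at $\sigma=1$. Writing $r=1/\sigma$, we solve Eq.~\eqref{eq:cont} as
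\begin{equation}
h[\rho](x)=h_-+\Delta\,\frac{\int_0^xr(\rho)\,\dd x'}{\int_0^1r(\rho)\,\dd x'} .
\label{eq:hrho}
\end{equation}
The feedback is nonlocal, but $h$ always increases with $x$. This has a strong consequence.

\medskip\noindent\textbf{Result 1 (at most one front).} \emph{For every $\eps>0$ and every gate waveform, a density profile that is initially nondecreasing in $x$ remains so.}
\medskip

Indeed, $w=\partial_x\rho$ obeys $\partial_tw=\eps^2\partial_x^2w-F''(\rho)w+\partial_xh$ and vanishes at both contacts. Since $\partial_xh>0$, the maximum principle gives $w\ge0$. A channel that starts from a uniform density thus never develops several domains, and we restrict attention to nondecreasing profiles from here on.

\subsection{Steady states}

We distinguish three classes of profiles. The channel is in the vapor state $\sV$ if $\rho\le\rho_s$ everywhere, and in the liquid state $\sL$ if $\rho\ge1-\rho_s$ everywhere.

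To define the third class, we fix a margin $0<\eta<h_s/2$, which may be arbitrarily small. Appendix~\ref{app:barrier} constructs a profile $b(y)$ that rises from the vapor to the liquid over a finite interval ending at $y=0$. We call the upper contact \emph{wet} if $\rho(x)\ge b((x-1)/\eps)$, and the lower contact \emph{dry} if $\rho(x)\le1-b(-x/\eps)$. Each condition asks only for a layer of thickness $O(\eps)$. The channel is in the coexistence state $\sC$ if both hold.

\begin{table}[b]
\caption{\label{tab:patterns}The three steady patterns. The last column applies to $\sigma=\rho$.}
\begin{ruledtabular}
\begin{tabular}{clll}
 & $\rho_*(h)$ & Condition & Current $j$\\
\colrule
$\sV$ & $\rho_v$ & $h_+\le h_s$ & $p_v(h_+)-p_v(h_-)$\\
$\sC$ & $\rho_v$ for $h<0$, & $h_-<0<h_+$ & $p_l(h_+)-p_v(h_-)$\\
 & $\rho_l$ for $h>0$ & & \\
$\sL$ & $\rho_l$ & $h_-\ge-h_s$ & $p_l(h_+)-p_l(h_-)$
\end{tabular}
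\end{ruledtabular}
\end{table}

\medskip\noindent\textbf{Result 2 (three patterns).} \emph{Fix $h_\pm$.}

\emph{(a) Every sequence of nondecreasing steady states with $\eps\to0$ has a subsequence that converges to one of the patterns $\rho_*$ in Tab.~\ref{tab:patterns}. The limiting current and potential profile are given by}
\begin{equation}
j=\int_{h_-}^{h_+}\!\sigma(\rho_*)\,\dd h,\qquad
x(h)=\frac1j\int_{h_-}^{h}\!\sigma(\rho_*)\,\dd h' .
\label{eq:j}
\end{equation}

\emph{(b) For small $\eps$, the class $\sV$ contains a steady state if $h_+<h_s$, the class $\sL$ if $h_->-h_s$, and the class $\sC$ if $h_+\ge2\eta$ and $h_-\le-2\eta$. As $\eps\to0$, all steady states in such a class converge to the pattern of the same name.}
\medskip

The proof is in Appendix~\ref{app:steady}. The density converges pointwise, except possibly at the front and the contacts, and the potential converges uniformly. The mixed profiles that Ref.~\cite{source} yields for slow sweeps have their phase boundary at $h=\pm h_s$. By part (a), such a boundary cannot be stationary in a long channel, however small the positive interfacial energy is.

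For $\sigma=\rho$, the currents in Tab.~\ref{tab:patterns} are limits of an exact identity (Appendix~\ref{app:pressure}). In a three-dimensional channel of uniform cross section, every steady state obeys
\begin{equation}
j=P_+-P_-,\quad
P_\pm=-\Bigl\langle\phi_{h_\pm}(\rho)+\tfrac{\eps^2}{2}|\nabla_{\!\perp}\rho|^2\Bigr\rangle_\pm .
\label{eq:manometer}
\end{equation}
The brackets denote averages over the two contact faces. Equation~\eqref{eq:manometer} holds for any $\eps$ and any arrangement of domains. It extends the Pao--Sah current integral \cite{paosah} to a phase-separated channel: the drain current measures the difference in carrier pressure between the contacts.

Result~2 and Eq.~\eqref{eq:manometer} concern only the stationary equations. They therefore also hold for conserved Cahn--Hilliard dynamics between the same reservoirs.

\subsection{Switching}

The conditions in Tab.~\ref{tab:patterns} overlap, so the state of the channel depends on its history. The following rules hold for the full nonlinear dynamics (Appendix~\ref{app:barrier}).

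\medskip\noindent\textbf{Result 3 (switching rules).} \emph{There are constants $t_\eta,c>0$, independent of $\eps$, such that for small $\eps$:}
\begin{enumerate}
\item[(i)] \emph{The state $\sV$ persists as long as $h_+\le h_s$.}
\item[(ii)] \emph{The upper contact is wet after $h_+\ge h_s+\eta$ has held for a time $t_\eta$. If the channel starts in $\sL$, then $h_+\ge2\eta$ suffices.}
\item[(iii)] \emph{A wet contact stays wet as long as $h_+\ge2\eta$.}
\item[(iv)] \emph{If the upper contact is wet and $h_-\ge2\eta$ then holds for a time $1/(c\eps)$, the channel ends in $\sL$.}
\end{enumerate}
\emph{The mirror statements, with $\sV\leftrightarrow\sL$, $h_\pm\to-h_\mp$, and the wet upper contact replaced by the dry lower one, hold as well.}
\medskip

Consider a piecewise monotone sweep that starts in $\sV$ and is slow compared with $1/\eps$. We assume that $\Delta\ne h_s$ and that no turning point lies exactly on a threshold, so that $\eta$ can be chosen smaller than all relevant gaps.

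By (i) and (ii), the channel leaves $\sV$ when $h_+$ passes $h_s$. If $\Delta<h_s$, then $h_->0$ at that moment, and (iv) takes the channel to $\sL$. If $\Delta>h_s$, then $h_-<0$. The mirror forms of (ii) and (iii) have then made the lower contact dry and keep it so, and the channel enters $\sC$. By (iii) and (iv), it stays there until $h_-$ or $h_+$ changes sign. Together with the mirror image, this gives
\begin{equation}
\begin{array}{ll}
\sV\to\sC\text{ or }\sL&\text{when $h_+$ rises through $h_s$},\\
\sL\to\sC\text{ or }\sV&\text{when $h_-$ falls through $-h_s$},\\
\sC\to\sL&\text{when $h_-$ rises through $0$},\\
\sC\to\sV&\text{when $h_+$ falls through $0$}.
\end{array}
\label{eq:relay}
\end{equation}
In the first two lines, the destination is $\sC$ exactly when $\Delta>h_s$. None of these thresholds depends on $\sigma$ or on the value of $\kappa$.

\subsection{Stability}

A change in density alters the local resistance, which redistributes the potential and acts back on the density after a delay. Such feedback can cause oscillations, so stability does not follow from the shape of $\phi_h$.

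For a given pattern, let $K$ be the total increase of $\ln\sigma$ along the channel, \emph{not} counting the jump at the front.

\medskip\noindent\textbf{Result 4 (stability).} \emph{Fix a bias point as in Result~2(b). For small $\eps$, all steady states in the corresponding class are linearly stable if either}
\begin{enumerate}
\item[(a)] \emph{$\sigma=\rho$, with no further restriction on temperature or bias, or}
\item[(b)] \emph{$K\le2\pi$.}
\end{enumerate}
\emph{The constant $2\pi$ is sharp. For every $K>2\pi$, there is a smooth nondecreasing $\sigma$ with this value of $K$ for which the steady states in $\sV$ have a pair of non-real unstable eigenvalues for all small $\eps$.}
\medskip

Appendix~\ref{app:spectrum} shows that a growth rate $\lambda$ with $\mathrm{Re}\,\lambda\ge0$ must, in the limit $\eps\to0$, be a zero of
\begin{equation}
\begin{split}
D(\lambda)&=\int_{h_-}^{h_+}e^{-\Theta(h,\lambda)}\,\dd h,\\
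\Theta(h,\lambda)&=\int_h^{h_+}\frac{\sigma'(\rho_*)}{\sigma(\rho_*)}\,\frac{\dd h'}{\lambda+F''(\rho_*)} .
\end{split}
\label{eq:D}
\end{equation}
Each factor of $e$ in conductivity shifts the phase of the integrand by at most half a radian. A zero needs a total shift of more than $\pi$, which is the origin of the constant $2\pi$ (Appendix~\ref{app:zeros}).

Reference~\cite{source} argues that any increasing conductivity gives the same qualitative behavior. Result~4 shows that this is true of the thresholds in Eq.~\eqref{eq:relay} but not of stability. A steep rise of $\sigma$ within one phase, as at a percolation threshold, can destabilize the channel at constant bias.

The same calculation gives the time scale of the front. Any eigenvalue of order $\eps$ in the state $\sC$ satisfies
\begin{equation}
\frac{\lambda}{\eps}\to-\frac{(\rho_l-\rho_v)\,j^2}{\Sigma\,(A\sigma_l+B\sigma_v)} .
\label{eq:slow}
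\end{equation}
Here the densities and conductivities are taken at $h=0$, and $A$ and $B$ are the contributions of $h<0$ and $h>0$ to $j$ in Eq.~\eqref{eq:j}. The quantity $\Sigma=\int_{\rho_v}^{\rho_l}\sqrt{2[F(\rho)-F(\rho_v)]}\,\dd\rho$ is the reduced interfacial tension.

\subsection{Connection to device operation}

We define the slow-sweep transfer curve as the steady current of the state that the sweep selects. Result~3 identifies this state, Result~2 fixes its current, and Result~4 shows when that current is stable.

Let $j_\sV$ and $j_\sL$ be the currents of the two uniform phases in Eq.~\eqref{eq:j}. Let $j_\mathrm{eq}$ be the same integral taken with $\rho_v$ for $h<0$ and $\rho_l$ for $h>0$. For a full sweep, Eq.~\eqref{eq:relay} gives the doping and dedoping branches
\begin{equation}
\begin{split}
j_\uparrow&=\begin{cases}j_\sV,&\bar h<h_s-\Delta/2,\\ j_\mathrm{eq},&\text{otherwise},\end{cases}\\
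j_\downarrow&=\begin{cases}j_\sL,&\bar h>\Delta/2-h_s,\\ j_\mathrm{eq},&\text{otherwise}.\end{cases}
\end{split}
\label{eq:transfer}
\end{equation}
For $\sigma=\rho$, these are explicit through Eq.~\eqref{eq:p} and Tab.~\ref{tab:patterns}. We assume $\sigma(\rho_l)>\sigma(\rho_v)$ and write $V_s=h_s/(\gamma q)$. Four predictions follow.

First, the current \emph{jumps} on each branch, even at finite drain bias. The signed separation of the two jumps is
\begin{equation}
\Delta V_G=2V_s-|V_D| .
\label{eq:window}
\end{equation}
Independent switching \cite{source} instead gives continuous ramps of width $|V_D|$, whose centers stay $2V_s$ apart. The two descriptions agree as $V_D\to0$.

Second, the loop area saturates. The level $h\in(0,h_s)$ lies inside the channel for $h<h_+<h+\Delta$. It is liquid during dedoping, and it is vapor during doping as long as $h_+<h_s$. The two branches thus differ at this level over a gate interval $\min(\Delta,h_s-h)$. Adding the mirror contribution, we obtain
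\begin{multline}
\int(j_\downarrow-j_\uparrow)\,\dd\bar h\\
=\int_{-h_s}^{h_s}[\sigma(\rho_l)-\sigma(\rho_v)]\min(\Delta,h_s-|h|)\,\dd h .
\label{eq:area}
\end{multline}
This is independent of the drain bias for $|V_D|\ge V_s$. Independent switching replaces the minimum by $\Delta$, so that its area grows without bound.

Third, the loop splits for $|V_D|>2V_s$. The branches then coincide on $|\bar h|<\Delta/2-h_s$, where neither uniform phase can exist. Two separate loops remain, each of width $V_s$ in gate voltage and each belonging to one contact.

Fourth, for $V_s<|V_D|<2V_s$ the device has three memory states. All three patterns exist for $|\bar h|<h_s-\Delta/2$, and they carry different currents. The state $\sC$ is written by reversing the sweep just after the first jump.

These effects occur at ordinary voltages. The estimate $J_0\approx3T$ for the nearest-neighbor attraction in Ref.~\cite{source}, with four neighbors, gives $J=6T$. Equation~\eqref{eq:hs} then yields $h_s\approx2.61\,T$, or $V_s\approx67$\,mV at 300\,K for $\gamma=1$. At $|V_D|=0.1$\,V, the switching voltages are about 35\,mV apart instead of 135\,mV, and the device is in the three-state regime.

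\section{Conclusion}

We have extended the lattice-gas theory of OMCs to a biased channel in which the two phases coexist in space. Metastability survives only while the favored phase is absent from the whole channel, so that the contacts control the memory. This leads to a hysteresis window that closes linearly with drain bias, a loop area that saturates, and a third memory state. Equation~\eqref{eq:window} has no adjustable slope and can be tested by recording slow transfer curves at several drain voltages.

The results have a definite scope. The model is deterministic and homogeneous, the contacts are neutral, and the sweep must be slow enough for a front to cross the channel. Stability is established for small perturbations that vary along the channel. We have not treated transverse modes, nor shown that the steady states attract every profile in their class.

Real films add disorder and thermal nucleation, which we expect to pin the front and to round the jumps. The measured edges in Ref.~\cite{bistable} are indeed not vertical. Result~1 also shows that many-domain patterns, such as those of Ref.~\cite{wu}, require an ingredient beyond the present model, for example disorder, noise, or conserved dynamics.

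\appendix

\section{Barriers and switching rules}
\label{app:barrier}

\subsection{Uniform bounds}

Let the gate waveform be Lipschitz, with $|h_\pm|\le h_\mathrm{max}$ and $h_\mathrm{max}\ge2h_s$. Choose $\rho_0<\rho_v(-h_\mathrm{max})$ so small that the initial profile lies in $[\rho_0,1-\rho_0]$. By the maximum principle, this interval is invariant and contains all steady states. On it, we define
\begin{equation}
M=\max|F''|,\qquad \Lambda=\Delta\,\frac{\max\sigma}{\min\sigma}.
\end{equation}
Equation~\eqref{eq:hrho} gives $0<\partial_xh\le\Lambda$ for every profile.

The map $\rho\mapsto h[\rho]$ is Lipschitz, so there is a unique global solution \cite{henry}. Along this solution, we may regard $h(x,t)$ as a known function and apply the scalar comparison principle to Eq.~\eqref{eq:ac}.

The substitution $(\rho,h,x)\to(1-\rho,-h,1-x)$ preserves the equations, with $\sigma(\rho)$ replaced by $\sigma(1-\rho)$. Neither this appendix nor the next uses the monotonicity of $\sigma$, so the mirror statements need no separate proof.

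\subsection{The barrier}

We use a truncated phase-plane orbit, as in Aronson and Weinberger \cite{aronson}. Since $\rho_l(\eta)$ is the unique global minimum of $\phi_\eta$, we can choose $\rho_a\in(1-\rho_s,\rho_l(\eta))$ such that
\begin{equation}
\phi_\eta(\rho_a)<\phi_\eta(\rho)\quad\text{for all }\rho<\rho_a .
\label{eq:rhoa}
\end{equation}
For $y\le0$, let $b$ solve $b''=F'(b)-\eta$ with $b(0)=\rho_a$ and $b'(0)=0$. Then $b''(0)<0$ and $b'^2/2=\phi_\eta(b)-\phi_\eta(\rho_a)$. By Eq.~\eqref{eq:rhoa}, $b$ is monotone and reaches $\rho_0$ at a finite point $y=-\ell$. We set $b=\rho_0$ for $y<-\ell$ and $b=\rho_a$ for $y>0$.

Consider
\begin{equation}
\underline\rho(x,t)=b\!\left(\frac{x-1}{\eps}+ut\right),\qquad u\ge0 .
\label{eq:sub}
\end{equation}
This is a subsolution of Eq.~\eqref{eq:ac} provided that
\begin{equation}
h\ge\eta+u\max b'\quad\text{wherever }\underline\rho>\rho_0 .
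\label{eq:subcond}
\end{equation}
In the rising part, the required inequality reads $ub'\le h-\eta$. On the two plateaus, it follows from $F'(\rho_a)<\eta$ and $F'(\rho_0)<h$. The kink at $y=-\ell$ is convex, which is the admissible sign. The boundary inequalities also hold, because $\partial_x\underline\rho\ge0$ at $x=0$ and $\partial_x\underline\rho=0$ at $x=1$.

\subsection{Proof of Result 3}

For (i), the constant $\rho_s$ is a supersolution whenever $h\le h_+\le h_s=F'(\rho_s)$.

For (iii), take $u=0$. On $[1-\eps\ell,1]$ we have $h\ge h_+-\Lambda\eps\ell\ge\eta$ for small $\eps$, so Eq.~\eqref{eq:subcond} holds.

For (iv), take $u=c=\eta/\max b'$. Equation~\eqref{eq:subcond} holds because $h\ge h_-\ge2\eta$. At $t=1/(c\eps)$, the subsolution equals $\rho_a>1-\rho_s$ on the whole channel.

For (ii), let $d=\min(1,\eta/2\Lambda)$. On $[1-d,1]$ we have $h\ge k$, where $k=h_s+\eta/2$ in the first case and $k=3\eta/2$ in the second. Let $\hat\rho(t)$ solve $\dd\hat\rho/\dd t=k-F'(\hat\rho)$, starting from $\rho_0$ or $1-\rho_s$, respectively. In both cases $\hat\rho$ increases to $\rho_l(k)>\rho_a$, so that $\hat\rho(t_\eta)>\rho_a$ at some finite time $t_\eta$.

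The difference $z=\hat\rho-\rho$ obeys $\partial_tz\le\eps^2\partial_x^2z+Mz$ wherever it is positive. It is nonpositive initially, is at most $1$ at $x=1-d$, and has zero slope at $x=1$. Hence
\begin{equation}
z\le e^{(M+1)t}\,\frac{\cosh[(1-x)/\eps]}{\cosh(d/\eps)} .
\end{equation}
At $t=t_\eta$, the right-hand side tends to zero on $[1-\eps\ell,1]$ as $\eps\to0$. Thus $\rho\ge\rho_a$ there, and the contact is wet.

\section{Classification of steady states}
\label{app:steady}

\subsection{Limits}

Let $\rho_\eps$ be nondecreasing steady states. By Helly's theorem, a subsequence converges pointwise to a nondecreasing function $\rho$. By Eq.~\eqref{eq:hrho}, the potentials converge uniformly to the strictly increasing function $h=h[\rho]$, and the currents converge too. Testing Eq.~\eqref{eq:ac} against smooth functions gives $F'(\rho)=h$ almost everywhere, and hence at every continuity point of $\rho$.

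No continuity point has $\rho_s<\rho<1-\rho_s$. Near such a point, $F'(\rho(x))$ would be nonincreasing while $h$ increases. There is therefore an $x_f\in[0,1]$ such that $\rho=\rho_v(h)$ for $x<x_f$ and $\rho=\rho_l(h)$ for $x>x_f$. The cases $x_f=1$ and $x_f=0$ are the patterns $\sV$ and $\sL$.

To locate an interior front, define
\begin{equation}
P_\eps=\tfrac{\eps^2}{2}\rho_\eps'^2-F(\rho_\eps)+h_\eps\rho_\eps .
\label{eq:Peps}
\end{equation}
The steady equation gives $P_\eps'=\rho_\eps h_\eps'$, so $P_\eps$ is Lipschitz uniformly in $\eps$. Multiplying the steady equation by $\rho_\eps$ and integrating yields
\begin{equation}
\eps^2\!\int\rho_\eps'^2\,\dd x=\int[h_\eps-F'(\rho_\eps)]\rho_\eps\,\dd x\to0 .
\end{equation}
Hence $P_\eps$ converges in $L^1$, and therefore uniformly, to a continuous function. This function equals $p_v(h)$ to the left of $x_f$ and $p_l(h)$ to the right. If $0<x_f<1$, continuity forces $h(x_f)=0$, which is the pattern $\sC$. Integrating $\sigma\,\dd h=j\,\dd x$ gives Eq.~\eqref{eq:j} and proves part (a).

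\subsection{Existence and identification}

Consider the map
\begin{equation}
\rho\mapsto(M-\eps^2\partial_x^2)^{-1}\bigl(M\rho-F'(\rho)+h[\rho]\bigr),
\end{equation}
with Neumann conditions. It is continuous and compact on continuous profiles with values in $[\rho_0,1-\rho_0]$, and its fixed points are steady states. It sends nondecreasing profiles to nondecreasing profiles.

The map also preserves the three classes under the conditions of part (b). The reason is that $M\rho-F'(\rho)$ is nondecreasing in $\rho$, while the functions that bound each class are sub- or supersolutions for \emph{every} $h[\rho]$ (Appendix~\ref{app:barrier}). Each class is closed and convex, and it is nonempty once $2\eps\ell<1$. Schauder's theorem gives a steady state in each.

At $x=1$, a steady state has its maximum, so $F'(\rho_\eps(1))\le h_+$. In the class $\sV$, this implies $\rho_\eps\le\rho_v(h_+)<\rho_s$, and the limit is the pattern $\sV$. The class $\sL$ is its mirror image.

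In the class $\sC$, we have $\rho_a\le\rho_\eps(1)\le\rho_l(h_+)$. Suppose that the limit were $\sV$. The uniform convergence of $P_\eps$ would give $\phi_{h_+}(\rho_\eps(1))\to\phi_{h_+}(\rho_v(h_+))$. However,
\begin{equation}
\phi_{h_+}(\rho_\eps(1))\le\phi_{h_+}(\rho_a)<\phi_{h_+}(\rho_v(h_+)).
\end{equation}
The first inequality holds because $\phi_{h_+}$ decreases on $[\rho_a,\rho_l(h_+)]$. The second follows from Eq.~\eqref{eq:rhoa} and $h_+>\eta$. This contradiction excludes $\sV$, and its mirror image excludes $\sL$, which proves part (b).

\section{Current as a pressure difference}
\label{app:pressure}

Take a channel of uniform cross section, with $\partial_n\rho=0$ on all walls, insulating side walls, and $h=h_\pm$ on the end faces. For $\sigma=\rho$, a steady state obeys
\begin{equation}
\eps^2\nabla^2\rho=F'(\rho)-h,\qquad\nabla\cdot(\rho\nabla h)=0 .
\end{equation}
The cross-sectional average $j=\langle\rho\,\partial_xh\rangle$ is then independent of $x$. We introduce the averaged longitudinal component of the Korteweg pressure tensor \cite{anderson},
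\begin{equation}
P(x)=\Bigl\langle h\rho-F+\tfrac{\eps^2}{2}\bigl[(\partial_x\rho)^2-|\nabla_{\!\perp}\rho|^2\bigr]\Bigr\rangle .
\end{equation}
Differentiating, and integrating by parts across the section, gives
\begin{equation}
P'=\bigl\langle\rho\,\partial_xh+(h-F'+\eps^2\nabla^2\rho)\,\partial_x\rho\bigr\rangle=j .
\end{equation}
Since $\partial_x\rho=0$ on the end faces, integration over $x$ yields Eq.~\eqref{eq:manometer}.

\section{The linearized problem}
\label{app:spectrum}

We adapt the singular-limit eigenvalue method of Nishiura and Fujii \cite{nishiura}. Let $\rho$, $h$, and $\ln j$ be perturbed by $ue^{\lambda t}$, $me^{\lambda t}$, and $\delta e^{\lambda t}$. Then
\begin{align}
(H+\lambda)u&=m,\qquad H=-\eps^2\partial_x^2+F''(\rho_\eps),\label{eq:lin1}\\
m'&=j_\eps[\delta\,r(\rho_\eps)+r'(\rho_\eps)u],\label{eq:lin2}
\end{align}
with $u'=m=0$ at both contacts. The conditions on $m$ determine $\delta$, and they give $|\delta|+\|m\|_\infty\le C\|u\|_1$ uniformly in $\eps$. Since $H$ is self-adjoint and $H\ge-M$, eigenvalues with $\mathrm{Re}\,\lambda\ge0$ are uniformly bounded.

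Assume that $D$ has no zero with $\mathrm{Re}\,\lambda\ge0$, and that nevertheless eigenvalues $\lambda_\eps$ with $\mathrm{Re}\,\lambda_\eps\ge0$ exist along a sequence $\eps\to0$. We derive a contradiction, passing to subsequences as needed. In particular, $\lambda_\eps\to\lambda$.

\subsection{The interface mode}

Consider the class $\sC$, and define $x_\eps$ by $\rho_\eps(x_\eps)=1/2$. In the variable $y=(x-x_\eps)/\eps$, the profile converges locally in $C^2$ to a nondecreasing solution $U$ of $U''=F'(U)$. Equation~\eqref{eq:Peps} gives $U'^2/2=F(U)-F(\rho_v)$, so $U$ is the equilibrium interface and $\int U'^2\dd y=\Sigma$. In this appendix, the subscripts $v$ and $l$ refer to $h=0$.

Because $\rho_\eps$ is monotone, $F''(\rho_\eps)\ge c_0>0$ outside a fixed interval $|y|\le Y$. Comparison with a hyperbolic cosine shows that eigenfunctions of $H$ with eigenvalue below $c_0/2$ decay exponentially in $|y|$, uniformly in $\eps$. They therefore converge to eigenfunctions of $-\partial_y^2+F''(U)$, and orthogonality is preserved in the limit. This operator has the simple, isolated ground state $U'$, with eigenvalue zero.

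Using $U'$ also as a trial function, we conclude that $H$ has exactly one eigenvalue $\nu\to0$, while the rest of its spectrum lies above some $c_1>0$. We normalize the corresponding eigenfunction $\chi$ so that $\eps\chi\to U'$ as a function of $y$. Then $\|\chi\|_1$ is bounded and $\eps\int\chi^2\dd x\to\Sigma$.

The function $w=\rho_\eps'$ satisfies $-\eps^2w''+F''w=h_\eps'$. Multiplying by $\chi$ and integrating gives $\nu\int\chi w=\int\chi h_\eps'$, up to exponentially small boundary terms. Since $\eps w$ is bounded and tends to $U'$, we find
\begin{equation}
\nu\int\chi^2\,\dd x\to j\int_{\rho_v}^{\rho_l}r\,\dd\rho .
\label{eq:nu}
\end{equation}

\subsection{The limiting equations}

Write $u=\alpha\chi+u_\perp$, with $u_\perp$ orthogonal to $\chi$ and $|\alpha|+\|u_\perp\|_2=1$. In the classes $\sV$ and $\sL$, the operator $H$ is uniformly positive, and we set $\alpha=0$. In all cases,
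\begin{equation}
\|u_\perp\|_2\le\|m\|_2/c_1 .
\label{eq:perp}
\end{equation}
We may assume that $\alpha$ and $\delta$ converge and that $u_\perp$ converges weakly in $L^2$. From now on, $\alpha$ and $\delta$ denote the limits.

Integrate Eq.~\eqref{eq:lin2} from $x=0$. The terms containing $\delta$ and $u_\perp$ are bounded in $H^1$ and converge uniformly. The term containing $\chi$ tends to $j\alpha[r(U(y))-r_v]$ on the scale of the interface. Thus $m$ converges boundedly, and in $L^2$, to a function $m_0$ that vanishes at both contacts. Its one-sided values at the front satisfy
\begin{equation}
m_0^+-m_0^-=j\alpha(r_l-r_v).
\label{eq:jump}
\end{equation}
By Eq.~\eqref{eq:perp}, $\alpha$ and $m_0$ cannot both vanish.

The projection of $m$ onto $\chi$ has $L^2$ norm $O(\sqrt\eps)$. Testing Eq.~\eqref{eq:lin1} against smooth functions therefore shows that the weak limit of $u_\perp$ is $m_0/(\lambda+F'')$. With $h$ as the coordinate, Eq.~\eqref{eq:lin2} becomes
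\begin{equation}
\frac{\dd m_0}{\dd h}=\delta-\frac{\sigma'}{\sigma}\,\frac{m_0}{\lambda+F''}
\label{eq:outer}
\end{equation}
away from the front.

Finally, we project Eq.~\eqref{eq:lin1} onto $\chi$. The right-hand side gives
\begin{equation}
\int\chi m\,\dd x\to(\rho_l-\rho_v)m_0^-+j\alpha\int_{\rho_v}^{\rho_l}(r-r_v)\,\dd\rho .
\end{equation}
Subtracting the contribution of Eq.~\eqref{eq:nu}, we obtain
\begin{equation}
\lim\,\alpha_\eps\lambda_\eps\!\int\chi^2\,\dd x=(\rho_l-\rho_v)(m_0^--j\alpha r_v),
\label{eq:front}
\end{equation}
where $\alpha_\eps$ is the coefficient before taking the limit.

\subsection{Fast and slow modes}

Suppose that there is no front, or that $|\lambda_\eps|/\eps\to\infty$. Then $\alpha=0$, in the second case by Eq.~\eqref{eq:front}. Hence $m_0$ is continuous and nonzero, which requires $\delta\ne0$. Integrating Eq.~\eqref{eq:outer} from $m_0(h_-)=0$ gives $m_0(h_+)=\delta D(\lambda)$. Thus $D(\lambda)=0$, contrary to our assumption.

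Otherwise $\lambda_\eps/\eps$ converges, and $\lambda=0$. Since $\dd\rho_*/\dd h=1/F''$, Eq.~\eqref{eq:outer} reduces to $\dd(\sigma m_0)/\dd h=\delta\sigma$. It follows that $m_0^-=\delta Ar_v$ and $m_0^+=-\delta Br_l$. Equation~\eqref{eq:jump} then gives
\begin{equation}
\delta=\frac{j\alpha(r_v-r_l)}{Ar_v+Br_l}.
\end{equation}
In particular, $\alpha\ne0$, since otherwise $m_0$ would vanish too. Using $A+B=j$, we find
\begin{equation}
m_0^--j\alpha r_v=-\frac{j^2\alpha}{A\sigma_l+B\sigma_v}.
\end{equation}
Inserting this into Eq.~\eqref{eq:front} yields Eq.~\eqref{eq:slow}. That limit is strictly negative, which contradicts $\mathrm{Re}\,\lambda_\eps\ge0$.

Apart from this last step, the slow case does not use the sign of $\mathrm{Re}\,\lambda_\eps$, provided that $c_1$ is replaced by $c_1/2$ in Eq.~\eqref{eq:perp}. Equation~\eqref{eq:slow} therefore applies to every eigenvalue of order $\eps$.

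\section{Zeros of the stability function}
\label{app:zeros}

\subsection{Sufficient conditions}

By complex conjugation, it suffices to consider $\mathrm{Re}\,\lambda\ge0$ and $\omega=\mathrm{Im}\,\lambda\ge0$. Along each branch, $\dd h=F''\dd\rho$. Hence $\Theta=\int\zeta\,\dd\ln\sigma$, where $\zeta=F''/(\lambda+F'')$ and the jump at the front is omitted. Moreover,
\begin{equation}
0\le-\mathrm{Im}\,\zeta\le\frac{\omega F''}{F''^2+\omega^2}\le\frac12 .
\label{eq:phase}
\end{equation}
The phase $\theta(h)=-\mathrm{Im}\,\Theta$ of the integrand in Eq.~\eqref{eq:D} is continuous and nonnegative, and it vanishes at $h_+$. Suppose that $\theta\le\pi$ everywhere. Then $\mathrm{Im}\,D>0$ unless $\theta\equiv0$, and in that case $D>0$. Either way, $D\ne0$.

Equation~\eqref{eq:phase} gives $\theta\le K/2$, which proves Result~4(b).

Now let $\sigma=\rho$. The liquid has $1/2<\rho<1$ and contributes less than $\frac12\ln2$ to $\theta$. In the vapor,
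\begin{equation}
\frac{\dd(\rho F'')}{\dd\rho}=\frac{T}{(1-\rho)^2}-2J<4T-2J<0,
\end{equation}
so that $\dd\ln\rho\le|\dd\ln F''|$, with $F''$ monotone. The vapor therefore contributes at most
\begin{equation}
\int_0^\infty\frac{\omega\,\dd F''}{F''^2+\omega^2}\le\frac\pi2,
\end{equation}
however large the range of densities is. Thus $\theta<(\pi+\ln2)/2<\pi$, which proves Result~4(a).

\subsection{Sharpness}

Fix $K>2\pi$ and $h_-<h_+<h_s$. Choose $h_p$ such that $h_p-h_-=e^{K/2}(h_+-h_p)$. Let $\ln\sigma$ rise smoothly by $K$ in a narrow window around $\rho_v(h_p)$ and be constant elsewhere. As the window shrinks,
\begin{equation}
D(\lambda)\to(h_+-h_p)\bigl(1+e^{K/2-K\zeta_p}\bigr),
\end{equation}
locally uniformly in $\mathrm{Re}\,\lambda>0$. Here $\zeta_p=F_p''/(\lambda+F_p'')$ and $F_p''=F''(\rho_v(h_p))$.

The limit vanishes at $\zeta_p=\frac12\mp i\pi/K$, that is, at
\begin{equation}
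\lambda=F_p''\,\frac{K^2-4\pi^2\pm4\pi iK}{K^2+4\pi^2}.
\end{equation}
The real part is positive because $K>2\pi$. By Hurwitz's theorem, $D$ has nearby zeros for a sufficiently narrow window, which we now fix.

It remains to carry these zeros over to $\eps>0$. Let $\mathcal G_\eps$ be the map $u\mapsto m$ defined by Eq.~\eqref{eq:lin2}. It is an integral operator with a bounded kernel, and it converges in Hilbert--Schmidt norm as $\eps\to0$. In the class $\sV$, the resolvents $(H+\lambda)^{-1}$ are uniformly bounded for $\mathrm{Re}\,\lambda>0$. They and their adjoints converge strongly to the corresponding multiplication operators, as one checks on smooth functions of compact support. Hence $\mathcal G_\eps(H+\lambda)^{-1}$ converges in Hilbert--Schmidt norm.

The regularized determinant $\det_2[1-\mathcal G_\eps(H+\lambda)^{-1}]$ is analytic in $\lambda$, vanishes exactly at the eigenvalues, and is continuous in that norm \cite{simon}. It therefore converges locally uniformly. By Eq.~\eqref{eq:outer}, its limit has the same zeros as $D$. A second application of Hurwitz's theorem gives a non-real pair of eigenvalues with positive real part for all small $\eps$.

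\begin{thebibliography}{99}
\bibitem{paulsen} B. D. Paulsen, K. Tybrandt, E. Stavrinidou, and J. Rivnay, Nat. Mater. \textbf{19}, 13 (2020).
\bibitem{rivnay} J. Rivnay et al., Nat. Rev. Mater. \textbf{3}, 17086 (2018).
\bibitem{gkoupidenis} P. Gkoupidenis et al., Nat. Rev. Mater. \textbf{9}, 134 (2024).
\bibitem{bisquert} J. Bisquert, J. Phys. Chem. Lett. \textbf{14}, 10951 (2023).
\bibitem{switching} J. Bisquert et al., \emph{Switching response and ionic hysteresis in organic electrochemical transistors}, arXiv:2404.16498.
\bibitem{bernards} D. A. Bernards and G. G. Malliaras, Adv. Funct. Mater. \textbf{17}, 3538 (2007).
\bibitem{bistable} L. M. Bongartz et al., Nat. Commun. \textbf{15}, 6819 (2024).
\bibitem{cucchi} M. Cucchi et al., Nat. Commun. \textbf{13}, 4514 (2022).
\bibitem{wu} R. Wu et al., Nat. Mater. \textbf{23}, 648 (2024).
\bibitem{source} L. M. Bongartz, \emph{Statistical mechanics for organic mixed conductors: phase transitions in a lattice gas}, arXiv:2512.20727.
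\bibitem{amp} S. B. Angenent, J. Mallet-Paret, and L. A. Peletier, J. Differ. Equ. \textbf{67}, 212 (1987).
\bibitem{fife} P. C. Fife and L. Hsiao, Nonlinear Anal. \textbf{12}, 19 (1988).
\bibitem{demasi} A. De Masi, E. Presutti, and D. Tsagkarogiannis, \emph{Fourier law, phase transitions and the stationary Stefan problem}, arXiv:1009.4652.
\bibitem{sasa} S.-i. Sasa and N. Nakagawa, \emph{Non-equilibrium phase coexistence in boundary-driven diffusive systems}, arXiv:2407.12353.
\bibitem{wang} X. Wang and K. Zhao, J. Mech. Phys. Solids \textbf{172}, 105178 (2023).
\bibitem{cahn} J. W. Cahn and J. E. Hilliard, J. Chem. Phys. \textbf{28}, 258 (1958).
\bibitem{paosah} H. C. Pao and C. T. Sah, Solid-State Electron. \textbf{9}, 927 (1966).
\bibitem{henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations} (Springer, Berlin, 1981).
\bibitem{aronson} D. G. Aronson and H. F. Weinberger, Adv. Math. \textbf{30}, 33 (1978).
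\bibitem{anderson} D. M. Anderson, G. B. McFadden, and A. A. Wheeler, Annu. Rev. Fluid Mech. \textbf{30}, 139 (1998).
\bibitem{nishiura} Y. Nishiura and H. Fujii, SIAM J. Math. Anal. \textbf{18}, 1726 (1987).
\bibitem{simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed. (AMS, Providence, 2005), Chap.~9.
\end{thebibliography}

\end{document}
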